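# Corner-free sets: exponent 1/10 in $\mathbb F_2^n$ and 1/14 in every finite abelian group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite abelian group. A set $A\subset G\times G$ is *corner-free* if it contains no triple $(x,y),(x+h,y),(x,y+h)$ with $h\ne0$. Write $\alpha=|A|/|G|^2$.

Shkredov [13] gave the first reasonable bounds for corner-free sets, and Green [6] adapted his argument to finite fields. Lacey and McClain [11] proved $\alpha\ll \log\log n/\log n$ for $G=\mathbb F_2^n$. To my knowledge, the best previous bounds are those of Jaber, Liu, Lovett, Ostuni and Sawhney [8, Theorems 1.1 and 1.3]:
$$\alpha\le \exp(-cn^{1/178})\quad(G=\mathbb F_2^n),\qquad \alpha\le\exp\big(-c(\log|G|)^{1/600}\big)\quad(\text{all }G).$$
We improve both.

**Theorem 1.** There are absolute constants $c,C>0$ such that every corner-free $A\subset G\times G$ satisfies the following.

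(a) If $G=\mathbb F_2^n$, or more generally $G=\mathbb F_p^n$ with $p$ prime, and $n\ge2$, then
$$\alpha\le C\exp\big(-c\,(n/\log n)^{1/10}\big).$$

(b) For every finite abelian group with $|G|\ge3$,
$$\alpha\le C\exp\big(-c\,(\log|G|/\log\log|G|)^{1/14}\big).$$

Embedding $\{1,\dots,N\}$ in $\mathbb Z/2N\mathbb Z$ gives the bound (b) for corner-free subsets of $\{1,\dots,N\}^2$ as well. Both parts follow from one statement.

**Theorem 2.** If $A$ is corner-free and $\alpha\ge e^{-L}$ with $L\ge 2$, then $G$ contains a Bohr set of rank $O(L^{10}\log L)$, radius at least $e^{-O(L^4)}$, and cardinality at most $e^{O(L^3)}$.

A Bohr set of rank $d$ in $\mathbb F_p^n$ contains a subspace of codimension at most $d$. Theorem 2 therefore gives $n=O(L^{10}\log L)$, which is (a). A Bohr set of rank $d$ and radius $\rho$ in any $G$ has at least $\rho^d|G|$ elements. This gives $\log|G|=O(L^{14}\log L)$, which is (b).

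### Method and credit

The overall strategy follows [8]. We pass to a product set whose factors have no density increment on Bohr sets, prove a relative sifting lemma, and count triangles as in Kelley–Meka [10] and Kelley–Lovett–Meka [9]. Three new ingredients give the improvement.

1. **A sharper one-sided almost-periodicity lemma (Lemma 3).** It builds on Croot–Sisask sampling [3], Chang's lemma [1] and Sanders's bootstrapping [12]. A resampling distribution of almost-periods and a Bernstein-type inequality also appear in Fei [4]. The new step is to optimize an entropy-penalized functional first, in the spirit of [5]. After this, $T$ samples carry information that grows only like $\log T$.
2. **A relative sifting lemma with a constant exponent on one side (Lemma 5).** As in [8], the motivation is the densification of Conlon, Fox and Zhao [2].
3. **A single extremal problem (Section 4).** It replaces both the density increment and the pseudorandomization. The diagonal coordinate emphasized in [11] enters only through a weight $w(x+y)$.

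### Conventions

Throughout, $\varepsilon\le 1/100$ is a sufficiently small absolute constant with $1/\varepsilon$ an integer. Constants in $O(\cdot)$ are absolute, and those in $O_\varepsilon(\cdot)$ may depend on $\varepsilon$.

All $L^p$ norms and inner products use probability measures. Distributions sum to $1$, and $\mu_B$ is the uniform distribution on $B$. We write $f*\mu(z)=\sum_x\mu(x)f(z-x)$ and $\hat\mu(\gamma)=\sum_x\mu(x)\gamma(x)$. The $m$-fold sumset of $B$ is $mB$. Entropy and mutual information are denoted by $H$ and $I$.

For a nonempty set $\Gamma$ of characters, the Bohr set of *rank* $d=|\Gamma|$ and *radius* $\rho$ is
$$B(\Gamma,\rho)=\{x:|\arg\gamma(x)|<2\pi\rho\text{ for all }\gamma\in\Gamma\}.$$
It is *regular* if $\rho\le 1$ and $|B(\Gamma,(1+\kappa)\rho)|/|B(\Gamma,\rho)|$ is within $100d|\kappa|$ of $1$ whenever $|\kappa|\le1/(100d)$. A *refinement* is a Bohr set $B(\Gamma',\rho')$ with $\Gamma'\supset\Gamma$ and $\rho'\le\rho$.

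Apart from textbook inequalities, we use only two facts from [14, §4.4]. For $0<\rho\le1$ we have $|B(\Gamma,\rho)|\ge\rho^d|G|$, and $B(\Gamma,\rho')$ is regular for some $\rho'\in[\rho/2,\rho]$.

## 2. Almost-periodicity

**Lemma 3.** Let $r\ge2$ be an integer and let $\ell\ge2$. Let $B=B(\Gamma,\rho)$ be regular of rank $d$, and let $\mu_0\le e^\ell/|B|$ be a distribution on $B$. Let $h:G^r\to[0,1]$ be invariant under simultaneous translation of all coordinates. Then there is a regular refinement $B'$ of $B$ with
$$\operatorname{rank}B'\le d+O_\varepsilon\big(r\ell^2\log(r\ell)\big),\qquad \operatorname{radius}B'\ge\rho\, d^{-2}(r\ell)^{-O_\varepsilon(1)},\tag{1}$$
and there are $x_1,\dots,x_r\in G$ with
$$\mathbb E_{y\in B'}\,h(x_1,\dots,x_{r-1},x_r+y)\ge \mathbb E_{\mu_0^{\otimes r}}h-6\varepsilon .$$

*Proof.* Let $T=\lceil r\ell\rceil^{C}$ for a large integer $C=C(\varepsilon)$. Choose a regular $B^*=B(\Gamma,\rho^*)$ with $\rho/(2dT^3)\le\rho^*\le\rho/(dT^3)$. Put $B^+=B+20T^2B^*$. By regularity, $|B^+|\le2|B|$.

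For distributions $\sigma$ on $G^{r-1}$ and $\mu$ on $G$, put $V(\sigma,\mu)=\mathbb E_{\sigma\otimes\mu}h$. The group $G$ acts diagonally on $G^{r-1}$, which defines $\sigma*\pi$ for a distribution $\pi$ on $G$. If $\pi$ is symmetric, then $V(\sigma*\pi,\mu)=V(\sigma,\mu*\pi)$. Let $V_0=\mathbb E_{\mu_0^{\otimes r}}h$.

**Step 1: optimization.** Consider
$$V(\sigma,\mu)+\frac{\varepsilon}{r\ell}H(\sigma)+\frac\varepsilon\ell H(\mu).$$
Start from $(\mu_0^{\otimes(r-1)},\mu_0)$. Convolve $\sigma$ or $\mu$ with a distribution on $2TB^*$ whenever doing so increases this quantity by at least $1/T$.

While all coordinates are supported in $B^+$, the two entropies exceed their initial values by at most $2r\ell$ and $2\ell$. The total increase is then at most $1+4\varepsilon$. Hence the process stops after fewer than $3T$ moves.

Fix the final pair $(\sigma,\mu)$. It satisfies $V(\sigma,\mu)\ge V_0-4\varepsilon$ and $\mu\le e^\ell/|B|$, and all coordinates are supported in $B+6T^2B^*$.

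**Step 2: samples carry little information.** Let $t\sim\beta:=\mu_{B^*}^{*T}$ and $\xi_1,\xi_2,\ldots\sim\mu$ be independent. Put $\mathcal O_n=(t+\xi_1,\dots,t+\xi_n)$. Resample $t'$ from the conditional law of $t$ given $\mathcal O_n$, and let $\pi_n$ be the law of $s=t-t'$. This law is symmetric and supported on $2TB^*$.

We claim that every distribution $\sigma'$ on $G^{r-1}$ satisfies
$$V(\sigma',\mu)-V(\sigma'*\pi_n,\mu)\le\sqrt{\frac{H(\sigma'*\pi_n)-H(\sigma')}{2n}}.\tag{2}$$
Since $(t',\mathcal O_n)$ has the same law as $(t,\mathcal O_n)$, the variables $\xi_i'=\xi_i+s$, $i\le n$, are independent with law $\mu$. Let $\zeta\sim\sigma'$ be independent of everything else. Then
$$\sum_{i\le n} I(\zeta+s;\xi_i')\le I(\zeta+s;\xi_1',\dots,\xi_n',s)=H(\sigma'*\pi_n)-H(\sigma').$$
Also $\mathbb E\,h(\zeta+s,\xi_i')=V(\sigma',\mu)$, while the mean of $h$ under the product of the two marginals is $V(\sigma'*\pi_n,\mu)$. Pinsker's inequality for the best $i$ gives (2).

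For $n\le T$ put $b=V(\sigma,\mu)-V(\sigma*\pi_n,\mu)+1/T$. The stopping rule gives
$$H(\sigma*\pi_n)-H(\sigma)\le r\ell b/\varepsilon,\qquad H(\mu*\pi_n)-H(\mu)\le\ell b/\varepsilon.$$
By (2), $b\le\sqrt{r\ell b/(2\varepsilon n)}+1/T$. Hence $b\le r\ell/(2\varepsilon n)+2/T\le r\ell/(\varepsilon n)$.

Given $\mathcal O_n$, the variable $t+\xi_{n+1}$ is independent of $t'$. So
$$H(t+\xi_{n+1}\mid\mathcal O_n)\le H(t-t'+\xi_{n+1})=H(\mu*\pi_n),$$
and therefore
$$I(t;t+\xi_{n+1}\mid \mathcal O_n)\le H(\mu*\pi_n)-H(\mu)\le \frac{r\ell^2}{\varepsilon^2n}.$$
Since $I(t;\mathcal O_1)=H(\mu*\beta)-H(\mu)\le2\ell$, the chain rule gives
$$I_T:=I(t;\mathcal O_T)=O_\varepsilon\big(r\ell^2\log(r\ell)\big).$$
For $C$ large, the same estimates give $8(I_T+1)<T$.

**Step 3: the large spectrum.** Put $\pi=\pi_T$ and $c_\gamma=\mathbb E[\gamma(t)\mid\mathcal O_T]$, so that $\hat\pi(\gamma)=\mathbb E|c_\gamma|^2\ge 0$. Let $\Sigma=\{\gamma:\hat\pi(\gamma)\ge1/2\}$.

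Call $\Lambda\subset\Sigma$ *independent* if $|\hat\mu_{B^*}(\prod_{\gamma\in\Lambda}\gamma^{e_\gamma})|\le1/3$ for every nonzero $e\in\{0,\pm1\}^\Lambda$. Suppose $\Lambda$ is independent and $|\Lambda|\le T$. Define
$$P(y)=\prod_{\gamma\in\Lambda}\big(1+\tfrac12\operatorname{Re}(\bar c_\gamma\gamma(y))\big).$$
Expanding the product gives $\mathbb E_\beta P\le1+3^{|\Lambda|-T}\le2$.

Apply the inequality $D_{\rm KL}(\nu\|\beta)\ge\mathbb E_\nu\log P-\log\mathbb E_\beta P$ to the law $\nu$ of $t$ given $\mathcal O_T$. Using $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ and averaging, we obtain
$$I_T\ge\tfrac14\sum_{\gamma\in\Lambda}\mathbb E|c_\gamma|^2-\log2\ge|\Lambda|/8-1.$$
Subsets of independent sets are independent, so every independent set has size at most $8(I_T+1)$.

Take a maximal independent $\Lambda$. Let $B'=B(\Gamma\cup\Lambda,\rho')$ be regular with $\rho^*/(2dT^2)\le\rho'\le\rho^*/(dT^2)$. Then (1) holds.

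By maximality, each $\gamma\in\Sigma$ has the form $\gamma'\prod_{\lambda\in\Lambda}\lambda^{e_\lambda}$ with $e_\lambda\in\{0,\pm1\}$ and $|\hat\mu_{B^*}(\gamma')|>1/3$. Translation by $y\in B'$ changes $\mu_{B^*}$ by $O(T^{-2})$ in total variation, so $|\gamma'(y)-1|=O(T^{-2})$. Hence
$$|\gamma(y)-1|=O(1/T)\qquad(\gamma\in\Sigma,\ y\in B').\tag{3}$$

**Step 4: smoothing.** Let $j=\lceil\ell+\log_2T\rceil$ and $g=\mu*\pi^{*j}$. Applying (2) $j$ times gives
$$V(\sigma,g)\ge V(\sigma,\mu)-j\sqrt{r\ell/T}\ge V_0-5\varepsilon.$$

Choose an $O(1)$-Lipschitz function $\chi$ on the unit circle that equals $1-\omega$ for $\omega$ in the arc (3) and is supported on an arc of length $O(1/T)$. Write $\chi(\omega)=\sum_m a_m\omega^m$. By Cauchy–Schwarz and Parseval,
$$\sum_m|a_m|\le |a_0|+O(\|\chi'\|_2)=O(T^{-1/2}).$$

Fix $y\in B'$. Put $\nu=\sum_m a_m\delta_{my}$ and $g_1=g*(\delta_0-\delta_y-\nu)$. Then $\hat g_1=0$ on $\Sigma$, and $|\hat g_1|\le3\cdot2^{-j}|\hat\mu|$ elsewhere. Thus $\sum|g_1|^2\le9\cdot4^{-j}e^\ell/|B|$. Since $g-g*\delta_y$ is supported in $B^+$,
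$$\sum|g-g*\delta_y|\le\sum_m|a_m|+|B^+|^{1/2}\Big(\sum|g_1|^2\Big)^{1/2}=O(T^{-1/2})\le\varepsilon.$$
So $V(\sigma,g*\mu_{B'})\ge V_0-6\varepsilon$, and averaging yields the points $x_i$. ∎

*Remark.* Let $S\subset\mathbb F_2^n$ have density at least $e^{-\ell}$, and take $r=2$, $\mu_0=\mu_S$ and $h=1_{S+S}(x_1+x_2)$. The lemma shows that $S+S$ fills more than half of a coset of codimension $O(\ell^2\log\ell)$. So $4S$ contains a subspace of that codimension. The bound in [4, 7] is $O(\ell^3)$.

The next lemma treats convolutions with a sparse, unbounded function.

**Lemma 4.** Let $r,\ell,B$ be as in Lemma 3, and let $\mu\le e^\ell/|B|$ be a distribution on $B$. Let $f:G\to[0,e^\ell]$, and let $Z\supset\operatorname{supp}f+B$ be nonempty. Then some regular refinement $B'$ satisfying (1) has
$$\|f*\mu\|_{L^r(Z)}\le(1+O(\varepsilon))\max\big(1,\|f*\mu_{B'}\|_\infty\big).$$

*Proof.* Let $\lambda$ be the left side. We may assume $\lambda\ge1$. Define the translation-invariant functions
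$$U_i(x_1,\dots,x_i)=|Z|^{-1}\sum_{z\in G}\prod_{l\le i}f(z-x_l).$$
Let $h$ be the indicator of the event $U_r(x_1,\dots,x_r)>(1-\varepsilon)\lambda\,U_{r-1}(x_1,\dots,x_{r-1})$.

Put $j=\varepsilon^{-2}$. For $\theta=(z_1,\dots,z_j)\in Z^j$, write
$$\mu(x)\prod_{l\le j}f(z_l-x)=c(\theta)\mu_\theta(x)$$
with $\mu_\theta$ a distribution. Then $a_i:=\mathbb E_{\mu^{\otimes i}}U_i^j=\mathbb E_\theta\, c(\theta)^i$. Jensen's inequality gives $a_r\ge\lambda^{jr}\ge 1$ and $a_{r-1}\le a_r^{1-1/r}\le\lambda^{-j}a_r$. Consequently
$$\mathbb E_\theta\, c(\theta)^r\mu_\theta^{\otimes r}(h=0)=\mathbb E_{\mu^{\otimes r}}U_r^j1_{h=0}\le(1-\varepsilon)^j\lambda^ja_{r-1}\le\varepsilon a_r.$$

The $\theta$ with $c(\theta)\ge1/2$ contribute at least half of $a_r$. So one of them has $\mu_\theta^{\otimes r}(h=0)\le2\varepsilon$. For this $\theta$ we have $\mu_\theta\le2e^{(j+1)\ell}/|B|$.

Lemma 3 now gives $B'$ and $x_1,\dots,x_r$ with $\mathbb E_{y\in B'}h(x_1,\dots,x_r+y)\ge1-8\varepsilon$. In particular $U:=U_{r-1}(x_1,\dots,x_{r-1})$ is positive, and
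$$(1-8\varepsilon)(1-\varepsilon)\lambda U\le\mathbb E_{y\in B'}U_r(x_1,\dots,x_r+y)\le\|f*\mu_{B'}\|_\infty U.\qquad∎$$

## 3. Counting paths

No groups appear in this section. Let $X,Z$ be finite probability spaces and let $F:X\times Z\to[0,\infty)$. Write $Fh(x)=\mathbb E_zF(x,z)h(z)$. For two kernels with the same $Z$, write
$$F_1F_2^{\mathsf T}(x,y)=\mathbb E_zF_1(x,z)F_2(y,z).$$
For $\mathbf z\in Z^i$, put $F^{(i)}(x,\mathbf z)=\prod_lF(x,z_l)$ and $D_i(\mathbf z)=\mathbb E_xF^{(i)}(x,\mathbf z)$. Finally, put
$$\mathcal G_k(F)=\mathbb E_{x_1,\dots,x_4}\Big(\mathbb E_z\prod_{l\le4}F(x_l,z)\Big)^{2k}.$$
If $\mathcal G_k(F)\le M^k$ with $M\ge1$, then Jensen's inequality gives
$$\|D_i\|_4^4=\mathbb E_{x_1,\dots,x_4}\Big(\mathbb E_z\prod_{l\le4}F(x_l,z)\Big)^{i}\le M^k\qquad(i\le2k).\tag{4}$$

**Lemma 5 (relative sifting).** Let $q\ge1$ and $a\ge4$ be integers, let $k=aq$, and let $\lambda,M\ge1$. Suppose that $\mathcal G_k(F)\le M^k$ and that $\|Fh\|_k\le\lambda\|h\|_{3/2}$ for all $h\ge0$. Then
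$$\|FF^{\mathsf T}\|_q\le\lambda^2M^{1/a}.$$

*Proof.* Put $t_j=\mathbb E(FF^{\mathsf T})^j=\|D_j\|_2^2$, where powers are pointwise. Thus $t_0=1$.

Fix $0\le j<q$. For $\mathbf z\in Z^j$, write $D_{j+1}(\mathbf z,\cdot)=n(\mathbf z)h_{\mathbf z}$ with $n(\mathbf z)\ge0$, $h_{\mathbf z}\ge0$ and $\|h_{\mathbf z}\|_2=1$. Then $\mathbb E n^2=t_{j+1}$ and $\mathbb E\, nD_j\le(t_jt_{j+1})^{1/2}$. By Hölder's inequality,
$$t_{j+1}=\mathbb E_{\mathbf z,x}\,n(\mathbf z)F^{(j)}(x,\mathbf z)\,Fh_{\mathbf z}(x)\le(t_jt_{j+1})^{(1-1/k)/2}Q^{1/k},\tag{5}$$
where $Q=\mathbb E_{\mathbf z,x}\,n(\mathbf z)F^{(j)}(x,\mathbf z)(Fh_{\mathbf z}(x))^k$.

For $\mathbf z'\in Z^k$, put $g_{\mathbf z'}(\mathbf z)=n(\mathbf z)\prod_{l\le k}h_{\mathbf z}(z_l')$. Expanding the $k$th power gives
$$Q=\mathbb E_{\mathbf z'}\mathbb E_xF^{(k)}(x,\mathbf z')\,(F^{(j)}g_{\mathbf z'})(x).$$
By two applications of Hölder's inequality, the inner expectation is at most
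$$D_k(\mathbf z')^{1-1/a}\big\langle D_{k+aj}(\mathbf z',\cdot),g_{\mathbf z'}^{\otimes a}\big\rangle^{1/a}\le D_k(\mathbf z')^{1-1/a}\|D_{k+aj}(\mathbf z',\cdot)\|_4^{1/a}\|g_{\mathbf z'}\|_{4/3}.$$
Since $\frac34+(\frac14-\frac1a)+\frac1{4a}\le1$, Hölder's inequality in $\mathbf z'$ gives
$$Q\le\Big(\mathbb E_{\mathbf z'}D_k(\mathbf z')\|g_{\mathbf z'}\|_{4/3}^{4/3}\Big)^{3/4}(\mathbb E D_k)^{1/4-1/a}\|D_{k+aj}\|_4^{1/a}.$$

The first expectation equals $\mathbb E_{\mathbf z}\,n(\mathbf z)^{4/3}\|F(h_{\mathbf z}^{4/3})\|_k^k$. As $\|h_{\mathbf z}^{4/3}\|_{3/2}=1$, this is at most $\lambda^kt_{j+1}^{2/3}$. Also $\mathbb ED_k=\|F1\|_k^k\le\lambda^k$. Together with (4), this gives
$$Q\le t_{j+1}^{1/2}\lambda^kM^{k/(4a)}.$$
Substituting in (5) yields $t_{j+1}\le t_j^{1-1/k}\lambda^2M^{1/(2a)}$. The lemma follows by induction. ∎

The next lemma is the positivity and decoupling argument of [9, 10].

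**Lemma 6.** Let $0<\delta\le1/10$, let $p\ge 2$ be even, and let $q\ge p/\delta$ be an integer. For $i=1,2$, let $F_i:X_i\times Z\to[0,\infty)$ satisfy $\|F_iF_i^{\mathsf T}\|_q\le1+\delta$, and put $X_i'=\{F_i1\ge1-\delta\}$. Then $F_1F_2^{\mathsf T}\ge1-O(\delta)$ on $X_1'\times X_2'$, outside a set of measure at most $2^{-p}$.

*Proof.* By monotonicity of norms, we may take $q=\lceil p/\delta\rceil$. Let $K_i=F_i/(F_i1)-1$ on $X_i'\times Z$, and let $K_i=0$ elsewhere. On $X_i'\times X_j'$ we have
$$1+K_iK_j^{\mathsf T}(x,y)=\frac{F_iF_j^{\mathsf T}(x,y)}{F_i1(x)\,F_j1(y)}.$$
Every moment $\mathbb E(K_iK_i^{\mathsf T})^m=\mathbb E_{\mathbf z}(\mathbb E_x\prod_lK_i(x,z_l))^2$ is nonnegative. Hence
$$\delta^{-p}\,\mathbb E(K_iK_i^{\mathsf T})^p\le\binom qp\mathbb E(K_iK_i^{\mathsf T})^p\le\mathbb E\,1_{X_i'\times X_i'}(1+K_iK_i^{\mathsf T})^q\le e^{4\delta q}\le e^{8p}.$$
Expanding the power and applying Cauchy–Schwarz in $\mathbf z\in Z^p$ gives $\mathbb E(K_1K_2^{\mathsf T})^p\le(e^8\delta)^p$. Markov's inequality finishes the proof. ∎

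From now on, $L$ is an integer that is sufficiently large in terms of $\varepsilon$. This loses no generality in Theorem 2. We fix
$$p=20L,\qquad q=p/\varepsilon,\qquad a=L/\varepsilon^2,\qquad k=aq=20L^2/\varepsilon^3,\qquad M=e^{50L/\varepsilon}.$$

**Proposition 7.** There is an absolute $\delta_0>0$ with the following property. Let $\varepsilon\le\delta\le\delta_0$ and $e^{-4L}\le\Phi\le1$. Let $w:Z\to[0,1]$, and suppose that for $i=1,2$ the kernel $F_i:X_i\times Z\to[0,\infty)$ satisfies:

1. $\mathbb E_{x,z}\big(3F_i(x,z)w(z)^2-2w(z)^3\big)\ge(1-\delta)\Phi$;
2. $\mathbb E_z\big(\mathbb E_{x\in S}F_i(x,z)\big)^3\le(1+\delta)\Phi\,\theta^{-1/k}$ for each $S\subset X_i$ of measure $\theta\ge M^{-k}$, where $\mathbb E_{x\in S}$ is the conditional mean;
3. $\mathcal G_k(F_i)\le M^k$.

Then there are sets $X_i'\subset X_i$ of measure at least $0.99$ such that $F_1F_2^{\mathsf T}\ge\Phi/4$ on $X_1'\times X_2'$, outside a set of measure at most $2^{-p}$.

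*Proof.* Put $\varphi=\Phi^{1/3}$. We first show that $F=F_i$ satisfies
$$\|Fh\|_k\le(1+2\delta)\varphi\|h\|_{3/2}\qquad(h\ge0).\tag{6}$$
Normalize $\|h\|_{3/2}=1$, and let $\theta(x)$ be the measure of $\{Fh\ge Fh(x)\}$. Then $\mathbb P(\theta(x)\le\tau)\le\tau$ for all $\tau\ge0$.

If $\theta(x)\ge M^{-k}$, hypothesis 2 and Hölder's inequality give $Fh(x)\le(1+\delta)\varphi\,\theta(x)^{-1/(3k)}$. These $x$ contribute at most $\frac32(1+\delta)^k\varphi^k$ to $\mathbb E(Fh)^k$.

The remaining $x$ have measure at most $M^{-k}$. By (4), $\mathbb E(Fh)^{2k}=\langle D_{2k},h^{\otimes2k}\rangle\le M^{k/4}$. By Cauchy–Schwarz, these $x$ contribute at most $M^{-3k/8}\le\varphi^k$. This proves (6).

Let $m_i(z)=\mathbb E_xF_i(x,z)$, so that $\|m_i\|_3\le(1+\delta)\varphi$. Set $w$ to zero wherever $w<\delta\Phi$. This costs at most $\delta\Phi$ in hypothesis 1, so
$$3\langle m_i,w^2\rangle\ge(1-2\delta)\Phi+2\|w\|_3^3\ge3(1-2\delta)\varphi\|w\|_3^2,$$
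where the last step is the arithmetic–geometric mean inequality. The first inequality and Hölder's inequality also give $\varphi/2\le\|w\|_3\le2\varphi$.

Put $\omega=\varphi w/\|w\|_3$. Then $\langle m_i,\omega^2\rangle\ge(1-2\delta)\Phi$, and $\delta\Phi/2\le\omega\le2$ on $Z_0=\operatorname{supp}\omega$. Give $Z_0$ the probability measure with density $\omega^3/\Phi$, and put $\tilde F_i=F_i/\omega$ on $X_i\times Z_0$.

We have $\tilde F_ih=F_i(\omega^2h)/\Phi$ and $\|\omega^2h\|_{L^{3/2}(Z)}=\varphi^2\|h\|_{L^{3/2}(Z_0)}$. So (6) becomes $\|\tilde F_ih\|_k\le(1+2\delta)\|h\|_{3/2}$. Moreover
$$\mathcal G_k(\tilde F_i)\le(2\delta^{-1}\Phi^{-2})^{2k}M^k\le M^{2k}.$$
Lemma 5 therefore gives $\|\tilde F_i\tilde F_i^{\mathsf T}\|_q\le(1+2\delta)^2e^{100\varepsilon}\le1+\delta^{1/3}$.

The function $\tilde F_i1$ has mean at least $1-2\delta$ and $L^2$ norm at most $1+2\delta$. Hence $\mathbb E(\tilde F_i1-1)^2\le9\delta$, and $X_i'=\{\tilde F_i1\ge1-\delta^{1/3}\}$ has measure at least $0.99$.

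Lemma 6 now gives $\tilde F_1\tilde F_2^{\mathsf T}\ge1/2$ on $X_1'\times X_2'$ outside a set of measure at most $2^{-p}$. Finally,
$$\tilde F_1\tilde F_2^{\mathsf T}=\Phi^{-1}\mathbb E_z\,\omega F_1F_2\le2\Phi^{-1}F_1F_2^{\mathsf T}.\qquad∎$$

## 4. An extremal pair of weights

Let $A\subset G\times G$ have density $\alpha\ge e^{-L}$. For $w:G\to[0,1]$, put
$$\psi_w(x,y)=3\cdot1_A(x,y)\,w(x+y)^2-2w(x+y)^3,$$
so that $-2\le\psi_w\le1_A$. For nonzero $u,v:G\to[0,\infty)$, define
$$\Phi(u,v)=\max_w\frac{\sum_{x,y} u(x)v(y)\psi_w(x,y)}{\sum u\,\sum v}\in[0,1].$$
This is the weighted mean cube of the relative density of $A$ on the diagonals $x+y=z$. It is convex in each of the distributions $u/\sum u$ and $v/\sum v$. Taking $w\equiv\alpha$ shows that $\Phi(1,1)\ge\alpha^3$.

For $u$ supported in a set $E$, put
$$N_E(u)=\mathbb E_Eu^{1+\varepsilon}/(\mathbb E_Eu)^{1+\varepsilon}\ge1.$$
The *cost* of a Bohr set $B$ of rank $d$ and radius $\rho$ is
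$$c(B)=\frac dR+\frac\varepsilon L\lfloor\log(1/\rho)\rfloor,\qquad R=C_1L^7\log L,$$
where $C_1=C_1(\varepsilon)$ is a large constant chosen in Lemma 9. Maximize
$$\Phi(u,v)\,\big(N_{s+B}(u)\,N_{t+B}(v)\,e^{\varepsilon c(B)}\big)^{-1/k}$$
over regular Bohr sets $B$, elements $s,t\in G$, and functions $u,v\ge0$ supported on $s+B$ and $t+B$ with mean $1$ there.

The maximum is attained by compactness, since the cost takes finitely many values below any bound. Taking $B=G$ shows that the maximum is at least $e^{-4L}$.

Fix a maximizer, and translate $A$ so that $s=t=0$. Write $B=B(\Gamma,\rho)$, $d=|\Gamma|$, $N=N_B$ and $\Phi=\Phi(u,v)$. Let $w$ attain $\Phi$. Then $\Phi\ge e^{-4L}$ and $N(u)N(v)e^{\varepsilon c(B)}\le e^{4Lk}$. In particular,
$$d=O_\varepsilon(L^{10}\log L),\qquad\log(1/\rho)=O_\varepsilon(L^4).\tag{7}$$

**Lemma 8.** Let $B'$ be a regular Bohr set, and put $\Delta=c(B')-c(B)$.

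(a) If $u',v'\ge0$ are nonzero, $E\supset\operatorname{supp}u'+B'$ and $E'\supset\operatorname{supp}v'+B'$, then
$$\Phi(u',v')\le\Phi\cdot\left(\frac{N_E(u')N_{E'}(v')}{N(u)N(v)}\,e^{\varepsilon\Delta}\right)^{1/k}.$$
This also holds if $E'$ is instead a translate of $B'$ containing $\operatorname{supp}v'$.

(b) We have $\|v\|_\infty^\varepsilon\le kN(v)/\Phi$. Hence $\|v\|_\infty\le e^{5Lk/\varepsilon}$.

(c) If $|B+B'|\le e^\varepsilon|B|$, then $\|v*\mu_{B'}\|_\infty\le e^{2\varepsilon+\Delta}$.

The same statements hold with the roles of $u$ and $v$ exchanged.

*Proof.* (a) If $E,E'$ are translates of $B'$ containing the supports, the inequality is just maximality. Otherwise, write
$$u'=|B'|^{-1}\sum_{s\in E}u'1_{s+B'}.$$
Let $K_s$ and $n_s$ be the means of $u'$ and $u'^{\,1+\varepsilon}$ on $s+B'$. Their averages over $s\in E$ are the corresponding means on $E$. The mass of the piece indexed by $s$ is proportional to $K_s$. By Hölder's inequality, the mass-weighted average of $N_{s+B'}^{1/k}$ over the pieces is
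$$\frac{\mathbb E_sK_s^{1-(1+\varepsilon)/k}n_s^{1/k}}{\mathbb E_sK_s}\le N_E(u')^{1/k}.$$
Split $v'$ in the same way if necessary. Convexity and maximality then give (a).

(b) Put $\lambda(y)=\Phi^{-1}\mathbb E_{x\in B}u(x)\psi_w(x,y)$, so that $\lambda\le1/\Phi$. Every $\tilde v\ge0$ of mean $1$ on $B$ satisfies
$$\mathbb E_B\,\tilde v\lambda\le\Phi(u,\tilde v)/\Phi\le(N(\tilde v)/N(v))^{1/k},$$
with equality at $\tilde v=v$. Differentiate at $v$ in the direction of a point mass at $y\in\operatorname{supp}v$; perturbations of both signs are allowed. This gives
$$\lambda(y)=1+\frac{1+\varepsilon}k\left(\frac{v(y)^\varepsilon}{N(v)}-1\right).\tag{8}$$
Now (b) follows from $\lambda\le1/\Phi$.

(c) Let $v'=v1_{t+B'}$, and suppose that its mean $K$ on $t+B'$ is positive. Put
$$\tau=\frac{\sum v'^{\,1+\varepsilon}}{N(v)\sum v'}.$$
By (8), $\Phi(u,v')/\Phi\ge1+(1+\varepsilon)(\tau-1)/k$. Also $N_{t+B'}(v')=\tau K^{-\varepsilon}N(v)$ and $N_{B+B'}(u)\le e^{\varepsilon^2}N(u)$. So (a) gives
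$$\big(1+(1+\varepsilon)(\tau-1)/k\big)^k\le\tau K^{-\varepsilon}e^{\varepsilon^2+\varepsilon\Delta}.$$
It remains to show that the left side is at least $\tau e^{-\varepsilon^2}$. For $\tau\ge1$, this follows from Bernoulli's inequality. For $\tau=1-b<1$, the logarithm of the left side is at least $-(1+\varepsilon)b-4/k$, while $\log\tau\le-b-b^2/2$. The claim follows because $\varepsilon b-b^2/2+4/k\le\varepsilon^2$. ∎

## 5. Local estimates

Put $\eta=e^{-10L}$, $B_0=B$ and $\rho_0=\rho$. For $1\le i\le4$, choose a regular $B_i=B(\Gamma,\rho_i)$ with $\eta\rho_{i-1}/2\le\rho_i\le\eta\rho_{i-1}$. Then $c(B_i)-c(B)=O(\varepsilon)$. Since $d\le L^{11}$, regularity gives
$$|B_i+2B_{i+1}|\le(1+e^{-9L})|B_i|\qquad(0\le i\le 3).$$
Put $\ell=60Lk/\varepsilon=O_\varepsilon(L^3)$.

**Lemma 9.** Let $f$ be any translate of $u$ or of $v$.

(a) For $1\le i\le4$, we have $f*\mu_{B_i}\le1+O(\varepsilon)$.

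(b) If $0\le i\le2$ and $t\in B_{i+1}$, then the sum of $f$ over $B_i\triangle(t+B_i)$ is at most $e^{-9L}|B_i|$. The same holds for the constant function $1$.

(c) Let $i,j\in\{1,2,3\}$, and let $S,S'$ be subsets of translates of $B_i,B_j$ respectively. Put $\theta_1=\sum_Su/|B_i|$ and $\theta_2=\sum_{S'}v/|B_j|$. Then every $w':G\to[0,1]$ satisfies
$$\frac1{|B_i||B_j|}\sum_{x\in S,\,y\in S'}u(x)v(y)\psi_{w'}(x,y)\le(1+O(\varepsilon))\,\Phi\,(\theta_1\theta_2)^{1-1/k}.$$

(d) Let $i,j\in\{1,2,3\}$, let $g:B_i\to[0,e^\ell]$, and let $2\le r\le2k$ be an integer. For any choice of signs,
$$\big\|\mathbb E_{x\in B_i}\,g(x)f(\pm z\pm x)\big\|_{L^r(z\in B_j)}\le e^{O(\varepsilon)+\varepsilon r/q}\max(1,\mathbb E_{B_i}g).$$

*Proof.* Part (a) is Lemma 8(c).

For (b), part (a) gives $\sum_Ef\le2|E+B_4|$ for every set $E$. For the symmetric difference $E$ in question, $E+B_4$ lies in $B(\Gamma,(1+2\eta)\rho_i)\setminus B(\Gamma,(1-2\eta)\rho_i)$. This set has size at most $400d\eta|B_i|$.

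For (c), we may assume $\theta_1,\theta_2>0$. If $S\subset s+B_i$, take $E=s+B_i+B_4$. By Lemma 8(b) and the bound $\theta_1\le2$,
$$N_E(u1_S)\le\|u\|_\infty^\varepsilon(2/\theta_1)^\varepsilon\le 2kN(u)/(\Phi\theta_1).$$
The analogous bound holds for $v1_{S'}$. Apply Lemma 8(a) with $B'=B_4$, and note that $(2k/\Phi)^{2/k}=1+O(\varepsilon)$.

For (d), the symmetry of Bohr sets reduces us to $f(z-x)$. Extend $g$ by zero. For $t\in B_i+B_4$, let $K_t$ be the mean of $g+\varepsilon$ on $t+B_4$. Let $\nu_t$ be the distribution proportional to $(g+\varepsilon)1_{t+B_4}$. Then $\nu_t\le e^{2\ell}/|B_4|$, and
$$\mathbb E_{x\in B_i}g(x)f(z-x)\le\frac1{|B_i|}\sum_tK_t\,f*\nu_t(z),\qquad\frac1{|B_i|}\sum_tK_t\le\mathbb E_{B_i}g+2\varepsilon.$$
So it suffices to bound each $\|f*\nu_t\|_{L^r(B_j)}$.

By translating $f$, we may assume that $\nu_t$ is supported on $B_4$. Apply Lemma 4 to $f1_{B_j+B_4}$, with $Z=B_j+2B_4$. It gives a regular refinement $B'$ of $B_4$ with
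$$\|f*\nu_t\|_{L^r(B_j)}\le(1+O(\varepsilon))\max(1,\|f*\mu_{B'}\|_\infty).$$
By (1),
$$c(B')-c(B)\le O_\varepsilon(rL^6\log L)/R+O(\varepsilon).$$
The implied constants do not depend on $C_1$, and $q=O_\varepsilon(L)$. So we can choose $C_1$ to make the first term at most $\varepsilon r/q$. Lemma 8(c) completes the proof. ∎

## 6. Proof of Theorem 2

### Choosing a location

Put
$$V_{ij}(s,t)=\mathbb E_{x\in s+B_i,\,y\in t+B_j}\,u(x)v(y)\psi_w(x,y).$$
For $i,j\in\{1,2\}$, Lemma 9(a,c) gives $V_{ij}\le(1+O(\varepsilon))\Phi$. Lemma 9(b) gives $\mathbb E_{s,t\in B}V_{ij}(s,t)=\Phi+O(e^{-9L})$. Choosing $(s,t)$ to maximize $V_{21}+V_{12}+V_{22}$, we obtain
$$V_{21},\,V_{12},\,V_{22}\ge(1-O(\varepsilon))\Phi.\tag{9}$$
Translate $A,u,v,w$ so that this point is $(0,0)$. Lemma 9 is unaffected. By (9) and Lemma 9(a,c), the means of $u$ and of $v$ on each of $B_1$ and $B_2$ are $1+O(\varepsilon)$.

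Let $X_1$ and $X_2$ be the set $B_2$ with probability measures proportional to $u$ and $v$ respectively. Let $Z=B_1$ with the uniform measure. Define
$$F_1(x,z)=v(z-x)1_A(x,z-x),\qquad F_2(y,z)=u(z-y)1_A(z-y,y).$$
We verify the hypotheses of Proposition 7 with $\delta=O(\sqrt\varepsilon)$. The estimates are written for $F_1$, and those for $F_2$ are symmetric.

For $S\subset X_1$ of positive measure and $z\in G$, put
$$\kappa_S(z)=\mathbb E_{x\in S}v(z-x),\qquad m_S(z)=\mathbb E_{x\in S}F_1(x,z),$$
using the conditional measure from $X_1$. Thus $0\le m_S\le\kappa_S$. By Lemma 9(b), every $w':G\to[0,1]$ satisfies
$$\mathbb E_{Z}(3m_Sw'^2-2\kappa_Sw'^3)=\mathbb E_{x\in S}\mathbb E_{y\in B_1}v(y)\psi_{w'}(x,y)+O(e^{-9L}).\tag{10}$$

### Hypothesis 3

Let $\gamma_i$ be the $L^{2k}(B_2^i)$ norm of $\mathbb E_{z\in B_1}\prod_{l\le i}v(z-x_l)$, with $\gamma_0=1$. For $i\le4$, fix $x_1,\dots,x_{i-1}$ and apply Lemma 9(d) with $g(z)=\prod_{l<i}v(z-x_l)$ and $r=2k$. This gives
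$$\gamma_i\le e^{3L/\varepsilon}(1+\gamma_{i-1}),$$
so $\gamma_4\le e^{13L/\varepsilon}$. The measure on $X_1$ has density at most $2e^{5Lk/\varepsilon}$ on $B_2$. Hence
$$\mathcal G_k(F_1)\le16e^{20Lk/\varepsilon}e^{26Lk/\varepsilon}\le M^k.$$

### Hypothesis 2

Let $S$ have measure $\theta\ge M^{-k}$. Take $w'=m_S/\kappa_S$ in (10), with $0/0=0$. Lemma 9(c) gives
$$\mathbb E_Z\,m_S^3/\kappa_S^2\le(1+O(\varepsilon))\Phi\,\theta^{-1/k}.$$
The conditional measure on $S$ has density at most $e^\ell$ on $B_2$. So Lemma 9(d) gives $\|\kappa_S\|_{L^q(Z)}\le\lambda$ for some $\lambda=1+O(\varepsilon)$.

Put $\Lambda=e^\varepsilon\lambda$, and split according to whether $\kappa_S\le\Lambda$. Since $\varepsilon q=20L$,
$$\mathbb E_Z m_S^3\le\Lambda^2\,\mathbb E_Z\frac{m_S^3}{\kappa_S^2}+\Lambda^3e^{-\varepsilon q}\le(1+O(\varepsilon))\Phi\,\theta^{-1/k}.$$

### Hypothesis 1

Write $\kappa_1,m_1$ for $\kappa_{X_1},m_{X_1}$, and define $\kappa_2,m_2$ symmetrically. By (9) and (10),
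$$\mathbb E_Z(3m_iw^2-2\kappa_iw^3)\ge(1-O(\varepsilon))\Phi\qquad(i=1,2).\tag{11}$$
We discard the points at which $\kappa_1$ or $\kappa_2$ is too small, in two stages.

*First stage.* Let $\tau=\min(u*\mu_{B_2},v*\mu_{B_2})$, and put
$$W=\{\tau<1-2\sqrt\varepsilon\},\qquad W'=\{\tau<1-\sqrt\varepsilon\}.$$
Both convolutions are at most $1+O(\varepsilon)$ and have mean at least $1-O(\varepsilon)$ on $B_1$, by Lemma 9(a,b). So $W'$ has density $O(\sqrt\varepsilon)$ in $B_1$. Translation by an element of $B_3$ changes $\tau$ by at most $e^{-9L}$, so $W+2B_3\subset W'$.

By Lemma 9(b), the quantity $\mathbb E_{x\in B_2,y\in B_1}u(x)v(y)\psi_{w1_W}(x,y)$ differs by $O(e^{-9L})$ from
$$\mathbb E_{s\in B_2,\,t\in B_1}\ \mathbb E_{x\in s+B_3,\,y\in t+B_3}\,u(x)v(y)\psi_{w1_W}(x,y).$$
The inner mean vanishes unless $s+t\in W'$, an event of probability $O(\sqrt\varepsilon)$. It is always at most $2\Phi$, by Lemma 9(a,c). By (10), the set $W$ therefore contributes at most $O(\sqrt\varepsilon)\Phi$ to (11).

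*Second stage.* With uniform measures on $B_1,B_2,B_3$, consider the kernels
$$P_1(t,x)=(u1_{B_2})(x+t)\ \text{ on }B_3\times B_2,\qquad P_2(z,x)=v(z-x)\ \text{ on }B_1\times B_2.$$
Lemma 9(a,d) gives $\|P_iP_i^{\mathsf T}\|_q\le1+O(\varepsilon)$. We have $P_11\ge1-O(\varepsilon)$ everywhere. We also have $P_21(z)\ge1-3\sqrt\varepsilon$ whenever $z+t\notin W$ for some $t\in B_3$. Moreover,
$$P_1P_2^{\mathsf T}(t,z)\le(\mathbb E_{B_2}u)\,\kappa_1(z+t).$$

Apply Lemma 6 with $\delta=3\sqrt\varepsilon$. For some $b=1-O(\sqrt\varepsilon)\le 1$, the event that $z+t\notin W$ and $\kappa_1(z+t)<b$ has probability at most $2^{-p}$. The same holds for $\kappa_2$. The law of $z+t$ is within $e^{-9L}$ of uniform on $B_1$ in total variation. Hence
$$W''=\{z\in B_1\setminus W:\min(\kappa_1(z),\kappa_2(z))<b\}$$
has density $O(e^{-9L})$ in $B_1$. The integrand in (11) is at most $\kappa_i$, and $\|\kappa_i\|_2=O(1)$. So $W''$ contributes at most $O(e^{-9L/2})\le\varepsilon\Phi$ to (11).

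Finally, put $w_0=w1_{B_1\setminus(W\cup W'')}$ and $w_1=bw_0$. For $i=1,2$,
$$\mathbb E_Z(3m_iw_1^2-2w_1^3)\ge b^2\,\mathbb E_Z(3m_iw_0^2-2\kappa_iw_0^3)\ge(1-O(\sqrt\varepsilon))\Phi.$$
This is hypothesis 1, with the weight $w_1$.

### Conclusion

Let $X_1',X_2'$ be the sets given by Proposition 7. The complement of $X_1'\times X_2'$ in $B_2\times B_2$ is a disjoint union of two rectangles, each of measure at most $0.01$ in $X_1\times X_2$. By Lemma 9(c), each contributes at most $\Phi/10$ to $V_{22}(0,0)$.

By (9) and the bound $\psi_w\le1_A$, the set $A\cap(X_1'\times X_2')$ therefore has measure at least $\Phi/4>2^{-p}$ in $X_1\times X_2$. Proposition 7 now gives a point $(x,y)\in A$ with
$$\mathbb E_{z\in B_1}F_1(x,z)F_2(y,z)\ge\Phi/4.$$

If the term indexed by $z$ is nonzero, put $h=z-x-y$. Then $(x,y+h)$ and $(x+h,y)$ both lie in $A$. Since $A$ is corner-free, only $z=x+y$ can contribute. Hence
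$$|B_1|\le4\|u\|_\infty\|v\|_\infty/\Phi\le e^{O_\varepsilon(L^3)}.$$
By (7), the Bohr set $B_1$ has rank $O_\varepsilon(L^{10}\log L)$ and radius at least $e^{-O_\varepsilon(L^4)}$. Since $\varepsilon$ is an absolute constant, this proves Theorem 2, and with it Theorem 1. ∎
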